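\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Fact,sibling=theorem,style=definition]{fact}
\declaretheorem[name=Question,sibling=theorem,style=definition]{question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cube}{\{\pm1\}^n}
\DeclareMathOperator{\GHD}{GHD}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\srank}{\operatorname{rank}^{\pm}}
\newcommand{\ind}{\operatorname{ind}_{\Z_2}}
\newcommand{\coind}{\operatorname{coind}_{\Z_2}}

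\title{A Short Proof of the Exact Sign-rank of Gap Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Gap Hamming Distance matrix $\GHD_k^n$, which
separates pairs of $n$-bit strings at distance at most $k$ from pairs at
distance at least $n-k$, satisfies
\[
\text{sign-rank}(\GHD_k^n)=2k+1\qquad\text{for all integers }0\le k<n/2.
\]
This implies the main theorem of Frick, Hosseini, and Vasileuski (2026), a lower
bound of $2k-O(\sqrt{k\log k})$, and removes its error term.

The proof samples a step function with at most $2k$ sign changes on a randomly
shifted grid, and applies the Borsuk--Ulam theorem once. It uses no other
outside result.
\end{abstract}

\section{Introduction}

A real matrix $B$ \emph{sign-represents} a matrix $A$ with entries in
$\{-1,1,*\}$ if $A_{xy}B_{xy}>0$ whenever $A_{xy}\neq *$. The least rank of such
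a $B$ is the \emph{sign-rank} $\srank(A)$. A standard test case for lower bounds
on sign-rank is Gap Hamming Distance. For integers $0\le k<n/2$ and strings
$x,y\in\cube$ at Hamming distance $d_H(x,y)$, set
\[
\GHD_k^n(x,y)=
\begin{cases}
1 & \text{if } d_H(x,y)\le k,\\
-1 & \text{if } d_H(x,y)\ge n-k,\text{ that is, }d_H(x,-y)\le k,\\
* & \text{otherwise.}
\end{cases}
\]
A majority vote over $2k+1$ coordinates shows that $\srank(\GHD_k^n)\le 2k+1$.

Hatami, Hosseini, and Meng~\cite{HHM} brought topology to this problem. They
applied the Borsuk--Ulam theorem to a spherical analog of $\GHD_k^n$ and moved
to the cube by a randomized reduction, obtaining the lower bound
$\Omega(k/\log(n/k))$. Frick, Hosseini, and Vasileuski~\cite[Theorem~3]{FHV}
then proved
\begin{equation}\label{eq:FHV}
\srank(\GHD_k^n)\ \ge\ \Bigl(1-O\Bigl(\sqrt{\tfrac{\log k}{k}}\Bigr)\Bigr)\,2k .
\end{equation}
Theirs is the only earlier proof of \eqref{eq:FHV} that we know. It bounds
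sign-rank from below by the $\Z_2$-coindex of a \emph{sign complex}, maps the
Vietoris--Rips complex of the cube into the sign complex, and finds a highly
connected subcomplex of the Vietoris--Rips complex. The last step combines a
connectivity theorem of Bendersky and Grbi\'c~\cite{BG}, a Chernoff bound, the
connectivity of the skeleta of the cube, and two nerve lemmas. Here we replace
this whole sequence of steps by one explicit construction.

\subsection{The main lemma}

We regard a probability distribution on $\cube$ as a vector in $\R^{2^n}$.

\begin{restatable}[Main lemma]{lemma}{mainlem}\label{lem:main}
For all integers $n\ge1$ and $k\ge0$, there are probability distributions
$\mu_z$ on $\cube$, indexed by the points $z$ of the unit sphere
$\Sp^{2k}\subset\R^{2k+1}$, such that:
\begin{enumerate}
\item[(a)] $\mu_{-z}(y)=\mu_z(-y)$ for all $z$ and $y$;
\item[(b)] the map $z\mapsto\mu_z$ is continuous;
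\item[(c)] for each $z$, some $x\in\cube$ is within distance $k$ of every string
in the support of $\mu_z$.
\end{enumerate}
\end{restatable}

\paragraph{Proof idea of Lemma~\ref{lem:main}.}
A point of $\Sp^{2k}$ encodes a $\pm1$-valued function on $[0,n)$ with at most
$2k$ sign changes. Read this function at $t,t+1,\dots,t+n-1$. As $t$ moves from
$0$ to $1$, the resulting string takes a walk of at most $2k$ steps in the cube,
and such a walk stays within distance $k$ of its midpoint.

\subsection{Main application: sign-rank of Gap Hamming Distance}

Averaging the columns of a sign representation against $\mu_z$ gives a
continuous map on $\Sp^{2k}$. Applying the Borsuk--Ulam theorem to this map
yields the exact form of \eqref{eq:FHV}.

\begin{restatable}[Main theorem]{theorem}{mainthm}\label{thm:main}
For all integers $0\le k<n/2$,
\[
\srank(\GHD_k^n)=2k+1 .
\]
\end{restatable}

The bound \eqref{eq:FHV} is also proved in \cite[Theorem~4]{FHV} for the coindex
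of the sign complex $S(\GHD_k^n)$. Our proof of Theorem~\ref{thm:main} does not
use this complex, but the main lemma gives that statement in exact form as well.

\begin{restatable}{corollary}{coindcor}\label{cor:coind}
For all integers $0\le k<n/2$,
\[
\coind(S(\GHD_k^n))=\ind(S(\GHD_k^n))=2k .
\]
\end{restatable}

\paragraph{Sources of the ideas.}
The use of Borsuk--Ulam for sign-rank is due to~\cite{HHM}. Taking convex
combinations of the columns near a common row, and pairing each string with its
antipode, comes from~\cite{FHV}; see~\cite{BHHLT} for a formulation in terms of
distributions. The encoding of signed interval partitions by a sphere is the
classical device behind the Hobby--Rice theorem~\cite{HR} and the Alon--West
proof of necklace splitting~\cite{AW}. Rounding with one common random shift is
known as systematic sampling~\cite{Madow}.

Related antipodal arguments on the cube appear in the work of
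Eskenazis~\cite{Esk}, who applies Borsuk--Ulam on low-dimensional faces, and in
the proofs of Norine's conjecture by Wu and Yang~\cite{WY} and
Djaljapayan~\cite{Dja}, which use simplices spanned by monotone paths. Our
contribution is to notice that a walk of length $2k$ is handled by a single row
of $\GHD_k^n$, and that systematic sampling produces a whole $2k$-sphere of
distributions supported on such walks.

\subsection{Paper organization}
Section~\ref{sec:background} fixes notation and states the Borsuk--Ulam theorem.
Section~\ref{sec:lemma} proves the main lemma, and Section~\ref{sec:rank}
completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:coind} derives
Corollary~\ref{cor:coind}. Section~\ref{sec:conclusion} shows that the
Vietoris--Rips complex cannot give the exact value.

\section{Background}\label{sec:background}

\paragraph{Sign-rank.}
A real matrix has rank at most $d$ exactly when its entries can be written as
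$\langle u_x,v_y\rangle$ with $u_x,v_y\in\R^d$. Hence $\srank(\GHD_k^n)\le d$ if
and only if there are vectors $u_x,v_y\in\R^d$, for $x,y\in\cube$, such that
\begin{equation}\label{eq:rep}
\langle u_x,v_y\rangle>0>\langle u_x,v_{-y}\rangle
\qquad\text{whenever } d_H(x,y)\le k .
\end{equation}

\paragraph{Topology.}
We need only the following classical theorem.

\begin{theorem}[Borsuk--Ulam \cite{Borsuk}; see {\cite[Theorem~2.1.1]{Mat}}]
\label{thm:BU}
If $d\ge0$ and $F\colon\Sp^d\to\R^d$ is continuous, then $F(z)=F(-z)$ for some
$z\in\Sp^d$.
\end{theorem}

\section{Proof of the main lemma}\label{sec:lemma}

\mainlem*

\begin{proof}
Given $z=(z_0,\dots,z_{2k})\in\Sp^{2k}$, split $[0,n)$ from left to right into
intervals $I_0(z),\dots,I_{2k}(z)$ of the form $[a,b)$, with lengths
$nz_0^2,\dots,nz_{2k}^2$. Let $f_z\colon[0,n)\to\{\pm1\}$ equal $\sign(z_i)$ on
$I_i(z)$. This is well defined, since $I_i(z)$ is empty when $z_i=0$. Define
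$\mu_z$ to be the distribution of
\[
Y_z(t)=\bigl(f_z(t),\,f_z(t+1),\,\dots,\,f_z(t+n-1)\bigr),
\qquad t\text{ uniform in }[0,1).
\]

\emph{(a) Symmetry.} Negating $z$ keeps the intervals and reverses their signs,
so $Y_{-z}(t)=-Y_z(t)$.

\smallskip
\emph{(b) Continuity.} Fix $z$. For $w\in\Sp^{2k}$ and $y\in\cube$, a union
bound over the $n$ coordinates gives
\[
|\mu_w(y)-\mu_z(y)|\ \le\ \Pr_t\bigl[Y_w(t)\ne Y_z(t)\bigr]
\ \le\ \operatorname{length}\{s\in[0,n): f_w(s)\ne f_z(s)\}.
\]
If $w$ is close enough to $z$, then $\sign(w_i)=\sign(z_i)$ whenever $z_i\neq0$,
so $f_w=f_z$ on every $I_i(w)\cap I_i(z)$. The endpoints of the intervals vary
continuously, so the total length of these intersections tends to $n$ as
$w\to z$. Hence the right-hand side tends to $0$.

\smallskip
\emph{(c) Support.} As $t$ increases through $[0,1)$, the $j$th coordinate of
$Y_z(t)$ flips once for each sign change of $f_z$ in $(j-1,j)$. These $n$
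intervals are disjoint and $f_z$ has at most $2k$ sign changes, so there are
$\ell\le2k$ flips in total. Perform them one at a time, in order of $t$,
breaking ties arbitrarily. This gives a walk $p_0,p_1,\dots,p_\ell$ along edges
of the cube that starts at $Y_z(0)$ and visits every value of $Y_z$. Its
midpoint $x=p_{\lfloor\ell/2\rfloor}$ is within distance
$\lceil\ell/2\rceil\le k$ of every $p_i$.
\end{proof}

For example, let $n=4$ and $k=1$, and let $f_z$ have signs $+,-,+$ with cuts at
$0.3$ and $2.8$. Then $\mu_z$ puts masses $0.3$, $0.5$ and $0.2$ on the vertices
of the walk
\[
(+,-,-,+)\ \longrightarrow\ (-,-,-,+)\ \longrightarrow\ (-,-,+,+).
\]

\section{Main application: sign-rank of Gap Hamming Distance}

\subsection{The exact sign-rank}\label{sec:rank}

For completeness we include the known upper bound (see~\cite{FHV}).

\begin{fact}\label{fact:upper}
For $0\le k<n/2$, we have $\srank(\GHD_k^n)\le2k+1$.
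\end{fact}

\begin{proof}
Take $u_x=v_x=(x_1,\dots,x_{2k+1})$. If $d_H(x,y)\le k$, then
$\langle u_x,v_y\rangle\ge(2k+1)-2k>0$. Since $v_{-y}=-v_y$, condition
\eqref{eq:rep} holds.
\end{proof}

\mainthm*

\begin{proof}
By Fact~\ref{fact:upper}, it remains to rule out vectors $u_x,v_y\in\R^{2k}$
satisfying \eqref{eq:rep}. Suppose they exist. With $\mu_z$ as in
Lemma~\ref{lem:main}, define
\[
F\colon\Sp^{2k}\to\R^{2k},\qquad F(z)=\E_{y\sim\mu_z}[v_y].
\]
By (b), $F$ is continuous, so Theorem~\ref{thm:BU} gives a point $z$ with
$F(z)=F(-z)$. Choose $x$ for this $z$ as in~(c). Then \eqref{eq:rep} and (a)
give
\[
\langle u_x,F(z)\rangle=\E_{y\sim\mu_z}\langle u_x,v_y\rangle
\ >\ 0\ >\
\E_{y\sim\mu_z}\langle u_x,v_{-y}\rangle=\langle u_x,F(-z)\rangle,
\]
a contradiction.
\end{proof}

\subsection{Index and coindex of the sign complex}\label{sec:coind}

Let $A$ be a partial sign matrix, and let $e_y$ be the standard basis vector
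indexed by its column $y$. The sign complex $S(A)$ of~\cite{FHV}, in its
geometric realization, is the union over all rows $x$ of the simplices
$\sigma_x$ and $-\sigma_x$, where
\[
\sigma_x=\conv\{A_{xy}\,e_y : A_{xy}\ne *\}.
\]
Its coindex is the largest $d$ admitting a continuous odd map $\Sp^d\to S(A)$.
Its index is the smallest $d$ admitting a continuous odd map $S(A)\to\Sp^d$.
Composing two such maps and applying Theorem~\ref{thm:BU} shows that the coindex
is at most the index.

\coindcor*

\begin{proof}
The map $z\mapsto\frac12\E_{y\sim\mu_z}[e_y-e_{-y}]$ is odd by (a) and
continuous by (b). Its value at $z$ lies in $\sigma_x$, where $x$ is given by
(c). So the coindex is at least $2k$.

Now take $u_x,v_y\in\R^{2k+1}$ from Fact~\ref{fact:upper}, and let $L$ be the
linear map with $Le_y=v_y$. The function $p\mapsto\langle u_x,Lp\rangle$ is
positive on $\sigma_x$ and negative on $-\sigma_x$, so $L$ has no zero on
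$S(\GHD_k^n)$. Thus $p\mapsto Lp/\|Lp\|$ is a continuous odd map to $\Sp^{2k}$,
and the index is at most $2k$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

\paragraph{Radius versus diameter.}
The faces of the Vietoris--Rips complex $\VR(Q_n,k)$ are the subsets of $\cube$
of \emph{diameter} at most $k$, and its involution is induced by $y\mapsto-y$.
Condition \eqref{eq:rep} controls every set of \emph{radius} at most $k$. Our
proof uses this extra room, since the support of $\mu_z$ can have diameter $2k$.
The argument of~\cite{FHV} instead goes through the inequality
$\srank(\GHD_k^n)\ge\coind(\VR(Q_n,k))+1$, which cannot give $2k+1$.

\begin{proposition}\label{prop:VR}
For $1\le k<n/2$, we have $\coind(\VR(Q_n,k))\le\ind(\VR(Q_n,k))\le2k-1$.
\end{proposition}

\begin{proof}
Let $\pi(y)=(y_1,\dots,y_{2k})$. Any two vertices $y,y'$ of a face satisfy
$\langle\pi(y),\pi(y')\rangle\ge0$. So for convex weights $\lambda_y$ on a face,
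\[
\Bigl\|\sum_y\lambda_y\pi(y)\Bigr\|^2\ \ge\ 2k\sum_y\lambda_y^2\ >\ 0 .
\]
Extending $\pi$ affinely over each face and normalizing therefore gives a
continuous equivariant map to $\Sp^{2k-1}$.
\end{proof}

The estimate $\coind(\VR(Q_n,k))\ge2k-O(\sqrt{k\log k})$ of \cite[Lemma~5]{FHV}
is of independent interest. Our proof bypasses it and does not reprove it.
Together with Proposition~\ref{prop:VR}, it suggests the following question.

\begin{question}
Is $2k-\coind(\VR(Q_n,k))$ bounded by an absolute constant for all
$1\le k<n/2$?
\end{question}

\end{document}
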